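\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:twists}}
\newtheorem*{introB}{Theorem \ref{thm:range}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\PG}{\overline{\mathbb{G}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Kn}{\mathbf{K}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\mm}{\mathfrak{m}}
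\newcommand{\smsh}{\wedge}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Constructing and obstructing Tate twists of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthel, Beaudry, Goerss, and Stojanoska used a sphere with a continuous action to realize the twist of $(E_n)_*$ by the determinant of the Morava stabilizer group. We study the twist by an arbitrary continuous $\Z_p$-lattice. At all heights and primes, we extend their theorem to lattices of rank less than $p$ over an unramified extension of $\Z_p$. We then prove that all twists are realized by spectra if and only if $n^2<2p$ and $(n,p)\neq(2,3)$. This is also the exact range in which all finitely generated free Morava modules are realizable.
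\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a height $n\geq 1$. We write $\Kn=K(n)$ for Morava $K$-theory, $\E=E_n$ for the Lubin--Tate theory of the Honda formal group over $\F_{p^n}$, and $\G=\Sn\rtimes\Gal(\F_{p^n}/\F_p)$ for the Morava stabilizer group. Every spectrum $X$ has a Morava module
\[
\E_*X=\pi_*L_{\Kn}(\E\smsh X),
\]
a complete $\E_*$-module with a continuous semilinear action of $\G$. A Morava module is \emph{realizable} if it is isomorphic to $\E_*X$ for some $X$.

Representations supply the most basic examples. By a \emph{$G$-lattice}, for a profinite group $G$, we mean a finitely generated free $\Z_p$-module with a continuous linear action of $G$. A $\G$-lattice $V$ determines a Morava module
\[
\E_*\tw{V}=\E_*\otimes_{\Z_p}V,
\]
on which $\G$ acts diagonally. The twist by $\det\colon\G\to\Z_p^\times$ is the one which occurs in Gross--Hopkins duality. To realize it, Barthel, Beaudry, Goerss, and Stojanoska \cite{BBGS}, using an idea of Hopkins, build a $p$-complete sphere $S(1)$ with a continuous action of $\Z_p^\times$ and set $S\tw{\det}=(\E\smsh S(1))^{h\G}$. Their main theorem gives an equivariant equivalence $\E\smsh S\tw{\det}\simeq\E\smsh S(1)$, and hence an isomorphism $\E_*S\tw{\det}\cong\E_*\tw{\det}$. As they observe, the argument realizes $\E_*\tw{V}$ whenever $V$ has rank one.

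Here we ask what happens in higher rank. The role of $S(1)$ is now played by a \emph{Tate twist} $S(V)$, a $p$-complete Moore spectrum for $V$ with a continuous action (Definition \ref{def:tate}). Our first result extends the theorem of \cite{BBGS}.

\begin{introA}
Let $V$ be a $\G$-lattice, and suppose that one of the following holds:
\begin{enumerate}
\item $V$ is free of rank less than $p$ over $W(\F_q)$, for some power $q$ of $p$, and $\G$ acts semilinearly;
\item $\G$ acts on $V$ through the determinant;
\item $n^2\leq 2p-2$ and $(n,p)\neq(2,3)$.
\end{enumerate}
Then $V$ has a Tate twist $S(V)$. If $S\tw{V}=(\E\smsh S(V))^{h\G}$, there is a $\G$-equivariant equivalence $\E\smsh S\tw{V}\to\E\smsh S(V)$, which induces an isomorphism of Morava modules $\E_*S\tw{V}\cong\E_*\tw{V}$.
\end{introA}

The first two cases put no condition on $n$ or $p$. The first applies, for instance, to the Dieudonn\'e module of the Honda formal group whenever $n<p$; see Example \ref{ex:dieudonne}. One would like to have no hypothesis on $V$ at all. Our main result says exactly when every twist can be realized, by any method.

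\begin{introB}
The following are equivalent.
\begin{enumerate}
\item Every Morava module which is finitely generated and free over $\E_*$ is realizable.
\item $\E_*\tw{V}$ is realizable for every $\G$-lattice $V$.
\item $\E_*\tw{V}$ is realizable for every lattice $V$ on which $\G$ acts through a finite quotient.
\item $n^2<2p$ and $(n,p)\neq(2,3)$.
\end{enumerate}
\end{introB}

Earlier realization theorems concern either rank one or large primes. In rank one, Barthel, Schlank, Stapleton, and Weinstein \cite[Thm.~A]{BSSW} show that every invertible Morava module is realizable if $(n,p)\neq(2,2)$. A variant of the construction of \cite{BBGS}, using representation spheres, produces further invertible spectra in \cite{BBGHPS}. In higher rank, Barthel, Heard, and Naumann \cite[Thm.~3.7]{BHN}, extending work of Pstr\k{a}gowski \cite{Pst}, realize all finitely generated Morava modules when $2p-2>n^2+n$. At odd primes, our implication $(4)\Rightarrow(1)$ is a routine extension of the obstruction argument given for invertible modules by Goerss and Hopkins \cite[Rem.~2.4]{GH}. The substance of the theorem is $(3)\Rightarrow(4)$. It shows that the range of that argument is optimal for $n\geq2$, although the rank one case gives no sign of this. We know of no earlier example of a finitely generated free Morava module which is not realizable.

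The existence of Tate twists is a profinite form of Steenrod's problem on equivariant Moore spaces. The first counterexample to that problem is due to Carlsson \cite{Carlsson}; see \cite{Kahn,Smith,BH} for obstruction theories and further examples. We face two additional difficulties. The obstruction has to survive the passage from the sphere to $\E$, and most of the groups $\G$ have no $p$-torsion, so that examples for finite groups cannot be imported through subgroups.

When $p=2$ or $(n,p)=(2,3)$, we use an element of order $p$ and an argument in the spirit of Carlsson's (Section \ref{sec:torsion}). The remaining cases are treated in Section \ref{sec:sphere}. There we show that, on a small open subgroup of $\G/\Z_p^\times$, realizability forces the first obstruction to a Tate twist to vanish. We then find a local system with a nonzero obstruction on a homology sphere in $\R^{2p}$, and convert it into a representation of any $p$-adic analytic group of dimension at least $2p+1$. The group $\G/\Z_p^\times$ has dimension $n^2-1$, so this works for $n^2\geq 2p+2$. That is enough, because $2p$ and $2p+1$ are not squares when $p$ is odd.

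Two questions about the spectra $S(V)$ themselves are left open. We do not know the best possible rank bound in Theorem \ref{thm:twists}(1). And when $n^2=2p-1$, we realize every $\E_*\tw{V}$ without deciding whether every $V$ has a Tate twist.

\section{Continuous actions and descent}\label{sec:descent}

We use the framework of Devinatz and Hopkins \cite{DH}, as reviewed in \cite[\S2]{BBGS}, and we work with $\infty$-categories of modules over $E_\infty$-rings. We write $S^0$ for the $p$-complete sphere and $\mm\subset\E_0$ for the maximal ideal. Smash products are $p$-completed, and those involving $\E$ or its fixed points are $\Kn$-localized. Profinite groups are countably based, and their cohomology is continuous cohomology.

For an $E_\infty$-ring $R$, let $B\Gl_r(R)$ be the space of $R$-modules equivalent to $R^r$. A \emph{bundle} over a cosimplicial $E_\infty$-ring $R^\bullet$ is a point of $\holim_\Delta B\Gl_r(R^\bullet)$, for some $r$. In other words, it is a cosimplicial module $Y^\bullet$, free of rank $r$ in each degree, whose structure maps induce equivalences $R^{s'}\smsh_{R^s}Y^s\simeq Y^{s'}$. Then $\pi_0Y^\bullet$ is a bundle over the cosimplicial discrete ring $\pi_0R^\bullet$, and we call $Y^\bullet$ a \emph{lift} of it.

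For a profinite set $T=\lim_jT_j$, let $S^T$ be the $p$-completion of $\hocolim_jF({T_j}_+,S^0)$. As a spectrum it is a completed wedge of spheres, and $\pi_*S^T=\Map^c(T,\pi_*S^0)$. The nerve of a profinite group $G$ thus gives a cosimplicial $E_\infty$-ring $S_G^\bullet$ with $S_G^s=S^{G^s}$. A $G$-lattice $V$ gives a bundle over $\pi_0S_G^\bullet$, namely its cobar complex $\Map^c(G^\bullet,V)$.

\begin{defn}\label{def:tate}
A \emph{Tate twist} for a $G$-lattice $V$ is a lift $S(V)^\bullet$ of this bundle to $S_G^\bullet$. We write $S(V)$ for its term in cosimplicial degree zero.
\end{defn}

If $G$ is finite, a Tate twist is the same as a finite wedge of copies of $S^0$ with a $G$-action inducing $V$ on $\pi_0$. In general, $S(V)^\bullet$ is the cobar construction of a continuous action. The Tate sphere $S(1)$ of \cite{BBGS} is the model example.

The following obstruction theory is standard. For a bundle $M^\bullet$ over $\pi_0R^\bullet$, put
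\[
H^{s,j}(M)=\pi^s\big(\End(M^\bullet)\otimes_{\pi_0R^\bullet}\pi_jR^\bullet\big).
\]

\begin{lem}\label{lem:obstruction}
Let $M^\bullet$ be a bundle over $\pi_0R^\bullet$.
\begin{enumerate}
\item If $H^{j+2,j}(M)=0$ for all $j\geq1$, then $M^\bullet$ lifts to $R^\bullet$.
\item Let $j\geq 1$ and suppose $\pi_iR^\bullet=0$ for $0<i<j$. There is a class $k(M)\in H^{j+2,j}(M)$ which vanishes if and only if $M^\bullet$ lifts to $\tau_{[0,j]}R^\bullet$. It is natural for maps between such cosimplicial rings.
\item Suppose $R^\bullet\to R'^\bullet$ induces isomorphisms on $H^{s,j}$ for all $s$ and all $j\geq1$. If the base change of $M^\bullet$ lifts to $R'^\bullet$, then $M^\bullet$ lifts to $R^\bullet$.
\end{enumerate}
\end{lem}

\begin{proof}
The spaces $B\Gl_r(\tau_{[0,j]}R)$ form the Postnikov tower of $B\Gl_r(R)$. It starts with $B\Gl_r(\pi_0R)$, and its fibers are the spaces $K(M_r(\pi_jR),j+1)$. Apply $\holim_\Delta$. By cosimplicial obstruction theory \cite{Bousfield}, a point at stage $j-1$ lifts to stage $j$ if and only if a natural class in $H^{j+2,j}(M)$ vanishes, and the homotopy classes of lifts then form a torsor under $H^{j+1,j}(M)$. This gives (1) and (2). For (3), inductively choose the lift over $\tau_{[0,j]}R^\bullet$ so that it maps to the given lift over $\tau_{[0,j]}R'^\bullet$.
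\end{proof}

For a $G$-lattice $V$ and $R^\bullet=S_G^\bullet$, these groups are $H^s(G,\End(V)\otimes\pi_jS^0)$. The first positive stem is $\pi_{2p-3}S^0=\F_p\{\alpha_1\}$, so the first obstruction to a Tate twist is a class
\begin{equation}\label{eq:k}
k(V)\in H^{2p-1}(G,\End(V)/p).
\end{equation}

We now bring in $\E$. For a closed normal subgroup $\K\subseteq\G$, put $\E_\K^\bullet=(\E^{h\K})^{\smsh(\bullet+1)}$. We write $\E^\bullet$ when $\K$ is trivial. Let $U$ run over the open normal subgroups containing $\K$. Then $\E^{h\K}\simeq L_\Kn\hocolim_U\E^{hU}$ by \cite{DH}, and $\E^{hU}$ is a $\Kn$-local $\G/U$-Galois extension of the sphere \cite[Thm.~5.4.4]{Rognes}. Therefore
\begin{equation}\label{eq:cobar}
\E_\K^\bullet\simeq L_\Kn\hocolim_UF\big((\G/U)^\bullet_+,\E^{hU}\big),
\end{equation}
where the right side is a colimit of cobar constructions. The units of the rings $\E^{hU}$ give a map of cosimplicial $E_\infty$-rings
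\begin{equation}\label{eq:unit}
S_{\G/\K}^\bullet\longrightarrow\E_\K^\bullet.
\end{equation}
Since $\pi_*\E^\bullet$ is the cobar complex $\Map^c(\G^\bullet,\E_*)$, a bundle over $\pi_0\E^\bullet$ is the same as a finitely generated free $\E_0$-module with a continuous semilinear $\G$-action.

\begin{prop}\label{prop:descent}
Let $Y^\bullet$ be a bundle over $\E^\bullet$, and let $X=\holim_\Delta Y^\bullet$. Then $\E^\bullet\smsh X\to Y^\bullet$ is an equivalence. In particular, $X$ realizes the Morava module $\pi_*Y^0$.
\end{prop}

\begin{proof}
Mathew \cite[Props.~3.22 and 10.10]{Mathew} shows that $X\mapsto\E^\bullet\smsh X$ is an equivalence from $\Kn$-local spectra to the totalization of the categories of $\Kn$-local $\E^s$-modules. The map in question is the counit of this equivalence.
\end{proof}

\section{Tate twists of higher rank}\label{sec:twists}

The circle $BV$ of a rank one lattice is already a Moore space. In higher rank we find the Moore spectrum as a stable summand of a torus. Splitting by roots of unity is a classical device; see, for example, \cite{Holzsager}. Finite approximations to a $p$-adic torus are also used in \cite{BGHS}, to construct spheres with continuous actions.

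\begin{prop}\label{prop:torus}
Let $q=p^f$ and $O=W(\F_q)$. Let $V$ be a $G$-lattice which is a free $O$-module of rank $r<p$, and suppose $G$ acts semilinearly with respect to a continuous homomorphism $G\to\Gal(\F_q/\F_p)$. Then $V$ has a Tate twist.
\end{prop}

\begin{proof}
Let $\mu\subset O^\times$ be the group of $(q-1)$st roots of unity. The map $\Z_p[\mu]\to O$ is the projection onto a factor, and the corresponding idempotent $e$ is fixed by the Galois group. Let $G_k$ be the image of $G$ in $\Aut(V/p^k)\times\Gal(\F_q/\F_p)$. The finite group $\mu\rtimes G_k$ acts on
\[
X_k=\Sigma^\infty B(V/p^k).
\]
Since $e$ is invariant, $G_k$ acts on the summand $eX_k=X_k[e^{-1}]$, compatibly in $k$. Form the cobar construction of $eX_k$ for each finite quotient of $G$ lying over $G_k$, and pass to the completed colimit. This gives a cosimplicial $S_G^\bullet$-module $Y_k^\bullet$ in which each vertex $[0]\to[s]$ induces an equivalence $S^{G^s}\smsh eX_k\simeq Y_k^s$. We claim that $\Sigma^{-1}\holim_kY_k^\bullet$ is a Tate twist.

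Let $T$ be the torus classifying the $\Z$-span of a $\Z_p$-basis of $V$. The maps $\Sigma^\infty T\to X_k$ induce a pro-isomorphism on mod $p$ homology in each degree. Indeed, this holds for $S^1\to\{B\Z/p^k\}$, and we may use the K\"unneth formula. By the Atiyah--Hirzebruch spectral sequence, the tower of cofibers has pro-trivial mod $p$ homotopy groups, also after smashing with a wedge of copies of $S^0$. Hence
\[
S^{G^s}\smsh\Sigma^\infty T\simeq\holim_k\,(S^{G^s}\smsh X_k)
\]
for all $s\geq0$. It follows that $X=\holim_kX_k$ is the $p$-completion of $\Sigma^\infty T$, and that smashing with $S^{G^s}$ preserves this limit. Passing to summands, each vertex induces an equivalence $S^{G^s}\smsh eX\simeq\holim_kY_k^s$.

It remains to identify $eX$. The completed homology of $X$ is $\bigoplus_{i\geq1}\Lambda^i_{\Z_p}V$, naturally in $V$. Write $O\otimes_{\Z_p}V=V_0\oplus\dots\oplus V_{f-1}$, where $V_i$ has rank $r$ and $\zeta\in\mu$ acts on it by $\zeta^{p^i}$. Then $\zeta$ acts on
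\[
\Lambda^{a_0}V_0\otimes\dots\otimes\Lambda^{a_{f-1}}V_{f-1}
\]
by $\zeta^a$, where $a=\sum a_ip^i$. Here $0\leq a_i\leq r<p$ and the $a_i$ are not all zero. Thus $1\leq a\leq q-1$, and the $a_i$ are the digits of $a$ in base $p$. The idempotent $e$ selects the exponents $a=1,p,\dots,p^{f-1}$, so it selects exactly $\Lambda^1V$. Therefore $\Sigma^{-1}eX$ is a wedge of copies of $S^0$ whose $\pi_0$ is the $G$-lattice $V$.
\end{proof}

\begin{prop}\label{prop:units}
Every $\Z_p^\times$-lattice has a Tate twist.
\end{prop}

\begin{proof}
For odd $p$, the group $\Z_p^\times$ has $p$-cohomological dimension one, and Lemma \ref{lem:obstruction}(1) applies.

Let $p=2$, and let $\Gamma\cong C_2\times\Z$ be the subgroup generated by $-1$ and $5$. Restriction from $\Z_2^\times$ to the discrete group $\Gamma$ is an isomorphism on cohomology with finite $2$-primary coefficients. By Lemma \ref{lem:obstruction}(3), applied to $S_{\Z_2^\times}^\bullet\to F(\Gamma_+^\bullet,S^0)$, it suffices to realize $V$ by a wedge of spheres with a $\Gamma$-action.

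Every $\Z_2[C_2]$-lattice is a sum of trivial, sign, and regular representations. These are realized by $S^0$, $S^{\sigma-1}$, and $S^0\smsh{C_2}_+$, where $\sigma$ is the real sign representation. Every equivariant homomorphism between two of the three lattices is realized as well. For the regular representation this holds because $S^0\smsh{C_2}_+$ is both induced and coinduced; the remaining homomorphisms are scalars or zero. So the action of $5$ on $V$ lifts to a $C_2$-equivariant self-equivalence of a wedge of these spectra, and this defines an action of $C_2\times\Z$.
\end{proof}

Given a Tate twist for a $\G$-lattice $V$, base change along \eqref{eq:unit} produces a bundle $\E^\bullet\smsh_{S_\G^\bullet}S(V)^\bullet$. In the notation of \cite[\S2]{BBGS}, its term of degree $s$ is $F_c(\G^s_+,\E\smsh S(V))$. It is the cobar construction for the diagonal action, so we define
\[
S\tw{V}=(\E\smsh S(V))^{h\G}=\holim_\Delta\big(\E^\bullet\smsh_{S_\G^\bullet}S(V)^\bullet\big).
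\]
The projection $S\tw{V}\to\E\smsh S(V)$ extends to an $\E$-module map $f\colon\E\smsh S\tw{V}\to\E\smsh S(V)$.

\begin{rem}\label{rem:cd}
Suppose $p$ is odd, $n^2<2p$, and $(n,p)\neq(2,3)$. Then $n<p-1$, so $\G$ has no element of order $p$. By theorems of Lazard and Serre, its $p$-cohomological dimension is $n^2$; see \cite{SW}.
\end{rem}

\begin{thm}\label{thm:twists}
Let $V$ be a $\G$-lattice, and suppose that one of the following holds:
\begin{enumerate}
\item $V$ is free of rank less than $p$ over $W(\F_q)$, for some power $q$ of $p$, and $\G$ acts semilinearly;
\item $\G$ acts on $V$ through the determinant;
\item $n^2\leq 2p-2$ and $(n,p)\neq(2,3)$.
\end{enumerate}
Then $V$ has a Tate twist. For any Tate twist, $f\colon\E\smsh S\tw{V}\to\E\smsh S(V)$ is a $\G$-equivariant equivalence, with $\G$ acting on the first factor of the source and diagonally on the target. It induces an isomorphism of Morava modules $\E_*S\tw{V}\cong\E_*\tw{V}$.
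\end{thm}

\begin{proof}
Existence in cases (1) and (2) is given by Propositions \ref{prop:torus} and \ref{prop:units}. In case (3), if $p=2$ then $n=1$ and we are in case (2). If $p$ is odd, the nonzero coefficient groups for the obstructions occur in cohomological degrees at least $2p-1>n^2$, so the obstructions vanish by Remark \ref{rem:cd}.

The map $f$ is the degree zero part of the equivalence of bundles in Proposition \ref{prop:descent}. Base change along $\E^\bullet\to F(\G_+^\bullet,\E)$, where $\G$ is now discrete, turns an equivalence of bundles into an equivariant equivalence of $\E$-modules. Finally, $\pi_*(\E\smsh S(V))=\E_*\otimes_{\Z_p}V$ with the diagonal action.
\end{proof}

\begin{example}\label{ex:dieudonne}
Let $\W=W(\F_{p^n})$, and let $\mathcal{O}$ be the endomorphism ring of the Honda formal group. It is a free right $\W$-module on $1,S,\dots,S^{n-1}$, and is a model for the Dieudonn\'e module. The group $\Sn=\mathcal{O}^\times$ acts by left multiplication, and the Galois group acts on the coefficients. If $n<p$, case (1) realizes the twist $\E_*\tw{\mathcal{O}}$, which has rank $n^2$. This includes heights far outside the range of Theorem \ref{thm:range}.
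\end{example}

\section{Obstructing twists using an element of order $p$}\label{sec:torsion}

In this section, either $p=2$ and $n\geq2$, or $(n,p)=(2,3)$. Let $C\subset\Sn$ be a subgroup of order $p$, let $c$ be a generator, and let $t\in H^2(C,\Z_p)$ be the corresponding periodicity class. We need one known differential.

\begin{lem}\label{lem:dt}
In the homotopy fixed point spectral sequence for $\E^{hC}$, the first nonzero differential is $d_{2p-1}$, and $d_{2p-1}(t)\neq0$ in $H^{2p+1}(C,\E_{2p-2})$.
\end{lem}

\begin{proof}
For $p=2$ this is read off from \cite[Thm.~1.2]{HahnShi}. In the notation used there, $t=a_\sigma^2u_{2\sigma}^{-1}$ and $d_3(u_{2\sigma})=\bar u_1\bar u\,a_\sigma^3$.

For $(n,p)=(2,3)$ we use the Hopkins--Miller calculation, as presented in \cite[\S3]{GHMR}. Modulo transfers, $H^*(C,\E_*)=\F_9[t,d^{\pm1}]\otimes\Lambda(\alpha)$, where $d\in H^0(C,\E_{-6})$. Up to units of $\F_9$, the class $\beta=td^{-2}$ is a permanent cycle, and $\Delta=d^{-4}$ has $d_5(\Delta)=\alpha\beta^2$. Since $t^2\Delta$ is a unit multiple of $\beta^2$ and $t^2\alpha\beta^2\neq0$, we cannot have $d_5(t)=0$.
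\end{proof}

Choose a finite quotient $Q=\E_{2p-2}/\mm^k\E_{2p-2}$ such that the image $\epsilon\in H^{2p+1}(C,Q)$ of $d_{2p-1}(t)$ is nonzero. By Tate duality and periodicity, there is a class
\[
\phi\in\Ext^3_{\Z_p[C]}(Q,\Z_p)\cong H^2(C,\Hom(Q,\Q_p/\Z_p))
\qquad\text{with}\qquad\phi\,\epsilon=t^{p+2}.
\]
The group $C$ lies in a maximal subfield of the division algebra $\mathcal{O}[1/p]$, and this field has degree $n\geq2$ over $\Q_p$. Among its units we can therefore choose a closed subgroup $A\cong\Z_p^2$, small enough to act trivially on $Q$. Thus $C\times A\subset\Sn$. Choose a basis $g,z$ of $A$, and put
\[
x=g-1,\qquad y=z-1.
\]
Let $\Gamma\cong C\times\Z$ be the discrete group generated by $c$ and $z$. Then
\[
H^*(\Gamma,\Z_p)=\Z_p[t]/(pt)\otimes\Lambda(b),\qquad |b|=1.
\]

\begin{defn}
For a $(C\times A)$-lattice $V$, let $\widehat H(V)=t^{-1}H^*(\Gamma,V)$. This is a graded $\F_p$-vector space with operators $x$, $b$, $t$ of degrees $0$, $1$, $2$. A \emph{connection} on such an object is a linear endomorphism $\nabla$ of degree zero with
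\[
\nabla x=x\nabla,\qquad\nabla b=b\nabla,\qquad\nabla t=t\nabla+t.
\]
\end{defn}

A connection induces one on any retract, by composing with the inclusion and the projection. Connections will play the part that Steenrod operations play in \cite{Carlsson}.

\begin{lem}\label{lem:connection}
Let $V$ be a $\G$-lattice, on which $-1\in\Sn$ acts trivially if $p=3$. If $\E_*\tw{V}$ is realizable, then $\widehat H(V)$ has a connection.
\end{lem}

\begin{proof}
Suppose $\E_*X\cong\E_*\tw{V}$. Consider the homotopy fixed point spectral sequence for $\Gamma$ acting on $\E\smsh X$, with $E_2$-term $H^*(\Gamma,\E_*\otimes V)$. It is a module over the spectral sequence for $\E$. The elements $g$ and $-1$ act on both, since they centralize $\Gamma$. In both we have $E_2=E_{2p-1}$. Indeed, the even differentials vanish because the coefficients are in even degrees; and if $p=3$, then $d_3=0$ because $-1$ acts by $(-1)^j$ in internal degree $2j$.

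Write $d=d_{2p-1}$. We have $d(b)=0$, since $b$ comes from the spectral sequence for the trivial action of $\Z$ on $S^0$.

Because $A$ acts trivially on $Q$, inflating $\phi$ gives a morphism $\E_{2p-2}\to Q\to\Sigma^3\Z_p$ in the derived category of modules over $\Z_p[\Gamma\times g^\Z]$. Tensoring with $V$, we get maps
\[
\phi\colon H^s(\Gamma,\E_{2p-2}\otimes V)\longrightarrow H^{s+3}(\Gamma,V)
\]
which commute with $x$ and $t$ and anticommute with $b$. Let $\Theta$ be the composite
\[
H^s(\Gamma,V)\to H^s(\Gamma,\E_0\otimes V)\xrightarrow{\ d\ }H^{s+2p-1}(\Gamma,\E_{2p-2}\otimes V)\xrightarrow{\ \phi\ }H^{s+2p+2}(\Gamma,V).
\]
It commutes with $x$ and with $b$. Restriction $H^{2p+4}(\Gamma,\Z_p)\to H^{2p+4}(C,\Z_p)$ is an isomorphism, so $\phi(d(t))=t^{p+2}$ holds over $\Gamma$. The Leibniz rule now gives $\Theta t=t\Theta+t^{p+2}$. In particular $\Theta$ commutes with $t^p$, so it extends to $\widehat H(V)$. Then $\nabla=t^{-p-1}\Theta$ is a connection.
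\end{proof}

Our counterexample is built from the square-zero matrix
\[
M=\begin{pmatrix}xy&y^2\\-x^2&-xy\end{pmatrix},
\]
which is familiar from the theory of differential modules \cite{ABI}. The passage from $M$ to a lattice is modeled on Kn\"orrer periodicity \cite{Knorrer}.

\begin{lem}\label{lem:noconnection}
There is a lattice $V$ for the finite group $C\times A/A^p$ such that $\widehat H(V)$ has no connection.
\end{lem}

\begin{proof}
For a $2$-periodic cochain complex $K$ of $\Z_p[x,y]$-modules, let $h(K)$ be the cohomology of the homotopy fiber $F$ of $y\colon K\to K$. Let $t$ act by the periodicity, and let $b$ act by the composite $F\to K\to\Sigma F$. Periodic quasi-isomorphisms induce isomorphisms on $h$. Put $u=c-1$ and $\Phi=1+c+\dots+c^{p-1}$. For any $(C\times A)$-lattice $V$, the standard resolutions for $C$ and $\Z$ give $\widehat H(V)=h(K_V)$, up to the sign of $b$. Here $K_V$ is the Tate complex. It has $V$ in each degree, with differential $u$ on even degrees and $\Phi$ on odd degrees.

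Let $L=\Z_p[A/A^p]^2$, on which $M$ acts with $M^2=0$. Regard $\Phi$ as a monic polynomial in $u$; it is congruent to $u^{p-1}$ modulo $p$. Let $V$ be the quotient of $L[u]w_0\oplus L[u]w_1$ by the $\Z_p[u]$-linear relations
\[
u\,\ell w_0=(M\ell)w_1,\qquad\Phi\,\ell w_1=(M\ell)w_0\qquad(\ell\in L).
\]
Division by the monic polynomials $u$ and $\Phi$ shows that
\begin{equation}\label{eq:basis}
V=Lw_0\oplus Lw_1\oplus Luw_1\oplus\dots\oplus Lu^{p-2}w_1.
\end{equation}
Since $M^2=0$, the element $u\Phi=c^p-1$ annihilates $V$. So $V$ is a lattice for $C\times A/A^p$.

Let $\overline T$ be the complex with $L/p$ in each degree and differential $M$. Define $K_V\to\overline T$ by taking the coefficient of $w_0$ in \eqref{eq:basis} in even degrees, and the coefficient of $w_1$ in odd degrees, both modulo $p$. The relations and the congruence $\Phi\equiv u^{p-1}$ show that this is a chain map. We claim it is a quasi-isomorphism. The map is defined for any free $\Z_p$-module $L$ with a square-zero endomorphism $M$, and both sides are exact in the pair $(L,M)$. Using the filtration $\ker M\subseteq L$, we reduce to $M=0$. Then $V=L\oplus L[u]/(\Phi)$. The first summand has Tate cohomology $L/p$ in even degrees only, and the second has $L/p$ in odd degrees only. These are detected by the two coefficients, which proves the claim.

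Next let $T$ be the complex with $\F_p[x,y]^2$ in each degree and differential $M$. Since $\F_p[A/A^p]=\F_p[x,y]/(x^p,y^p)$, the complex $\overline T$ is quasi-isomorphic to the tensor product of $T$ with the Koszul complex on $x^p,y^p$. For the elementary matrices $e_{ij}$ we have
\[
Me_{12}+e_{12}M=-x^2,\qquad Me_{21}+e_{21}M=y^2.
\]
So $x^p$ and $y^p$ act on $T$ with periodic null-homotopies, and $T$ is a retract of that tensor product. Thus $h(T)$ is a retract of $\widehat H(V)$, and it suffices to show that $h(T)$ has no connection.

Since $y$ is injective on $T$, we can identify $h(T)$ with the cohomology of $T/y$, shifted by one, and $b$ with the $y$-Bockstein up to sign. Modulo $y$, the kernel of $M$ is generated by the second basis vector, and the image by $x^2$ times that vector. So in degree $s$ we find a copy of $\F_p[x]/(x^2)$, with generator $h_s$ given by the second basis vector. Now $M$ sends this vector to $y\cdot(y,-x)$. Hence
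\[
b\,h_s=\pm x\,h_{s+1},\qquad t\,h_s=h_{s+2}.
\]
Suppose $\nabla$ is a connection, and define $\gamma_s\in\F_p$ by $\nabla h_s\equiv\gamma_sh_s$ modulo $x$. Commutation with $x$ and $b$ gives $\gamma_{s+1}=\gamma_s$. The rule for $t$ gives $\gamma_{s+2}=\gamma_s+1$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:torsion}
If $p=2$ and $n\geq2$, or if $(n,p)=(2,3)$, there is a lattice $V'$ for a finite quotient of $\G$ such that $\E_*\tw{V'}$ is not realizable.
\end{prop}

\begin{proof}
Let $H$ be $C\times A$ if $p=2$, and $C\times A\times\{\pm1\}$ if $p=3$. Take $V$ from Lemma \ref{lem:noconnection}, with $-1$ acting trivially if $p=3$. Choose an open normal subgroup $U\subseteq\G$ such that $U\cap H$ acts trivially on $V$. Then $V$ extends to $HU$, and we let $V'$ be the lattice induced from $HU$ to $\G$. The subgroup $U$ acts trivially on $V'$, as does the central element $-1$ if $p=3$. As an $H$-lattice, $V$ is a summand of $V'$. So $\widehat H(V')$ has no connection, and Lemma \ref{lem:connection} applies.
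\end{proof}

\section{Obstructing twists using a homology sphere}\label{sec:sphere}

Throughout this section $p$ is odd and $m=2p-1$. Let $Z=\Z_p^\times\subseteq\G$ be the center, and let $\PG=\G/Z$. This is a compact $p$-adic analytic group of dimension $n^2-1$. We begin by showing that the class $k(V)$ of \eqref{eq:k} obstructs realizability, once we restrict to a small subgroup. It is important that the subgroup does not depend on $V$.

\begin{prop}\label{prop:center}
There is an open subgroup $U_0\subseteq\PG$ with the following property. If $V$ is a $\PG$-lattice and $\E_*\tw{V}$ is realizable, then $k(V)$ restricts to zero on $U_0$.
\end{prop}

\begin{proof}
Let $\psi$ be a topological generator of $Z$, and put $R=\E^{hZ}$. There is a fiber sequence of $R$-modules
\begin{equation}\label{eq:center}
R\longrightarrow\E\xrightarrow{\ \psi-1\ }\E,
\end{equation}
as one checks on Morava modules, using $\E_*\E^{h\K}\cong\Map^c(\G/\K,\E_*)$. The element $\psi$ acts on $\E_{2i}$ by the scalar $\psi^{-i}$. Therefore
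\[
\pi_0R=\E_0,\qquad\pi_iR=0\quad(0<i<2p-3),\qquad\pi_{2p-3}R=\E_{2p-2}/p.
\]
Smashing \eqref{eq:center} with $S^{\PG^s}$ and using \eqref{eq:cobar}, we see that $\pi_i\E_Z^\bullet$ is the cobar complex $\Map^c(\PG^\bullet,\pi_iR)$ in this range.

The class $\alpha_1$ is nonzero in $\pi_{2p-3}R$. Otherwise the top cell of the cone on $\alpha_1$ would lift to a $\psi$-invariant class in its Morava module. Up to a unit, that module is the extension given by the cocycle $\gamma\mapsto(\gamma v_1-v_1)/p$. The value of this cocycle at $\psi$ is a unit multiple of $v_1$, which does not lie in $(\psi-1)\E_{2p-2}=p\E_{2p-2}$. So there is no such lift.

Choose a continuous linear map $\ell\colon\E_{2p-2}/p\to\F_p$ with $\ell(\alpha_1)=1$. It factors through a finite quotient $\E_{2p-2}/(p,\mm^k)$. Let $U_0$ be an open subgroup acting trivially on this quotient. Then $\ell$ is a $U_0$-equivariant retraction of $\pi_{2p-3}S^0\to\pi_{2p-3}R$.

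Now suppose $\E_*X\cong\E_*\tw{V}$. Since $\psi$ acts trivially on $V$, the sequence \eqref{eq:center} gives $\pi_0(R\smsh X)\cong\E_0\otimes V$. A basis of $V$ defines an $R$-module map $R^r\to R\smsh X$. It becomes an equivalence after base change to $\E$, so it is an equivalence by \eqref{eq:center}. Thus $\E_Z^\bullet\smsh X$ is a bundle over $\E_Z^\bullet$, and it lifts the cobar complex of $\E_0\otimes V$. Apply Lemma \ref{lem:obstruction}(2) to the map $S_{\PG}^\bullet\to\E_Z^\bullet$. It shows that $k(V)$ maps to zero in $H^m(\PG,\End(V)\otimes\pi_{2p-3}R)$. Restrict to $U_0$ and apply $\ell$.
\end{proof}

It remains to produce lattices with $k(V)\neq0$ on arbitrarily small open subgroups. We will move an example through several categories of diagrams, so we first put the obstruction in a form which is natural for all maps of complexes. Let $\PP=\tau_{\leq2p-3}S^0$. Let $\mathcal{D}$ be the derived $\infty$-category of $\Z_p$, and for $V\in\mathcal{D}$ write $\overline V=\F_p\otimes^{\mathbb{L}}_{\Z_p}V$. Relative smash products in the next lemma are not completed.

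\begin{lem}\label{lem:xi}
There is a natural transformation $\xi_V\colon V\to\Sigma^m\overline V$ of exact functors on $\mathcal{D}$ with the following property. A diagram $V$ of finitely generated free $\Z_p$-modules lifts to a diagram of free $\PP$-modules if and only if $\xi_V$ is null as a map of diagrams.
\end{lem}

\begin{proof}
Let $H=H\Z_p$. The cofiber of $\PP\to H$ is $\Sigma^{m-1}H\F_p$. So the $H$-bimodule $D=\tau_{\leq m-1}(H\smsh_\PP H)$ lies in a cofiber sequence of bimodules
\[
\Sigma^{m-1}H\F_p\longrightarrow D\longrightarrow H\longrightarrow\Sigma^mH\F_p.
\]
Define $\xi_V$ by applying $(-)\smsh_HV$ to the last map. If $V=H\smsh_\PP Y$, the action map $H\smsh_\PP V\to V$ has an $H$-linear section. Hence so does $D\smsh_HV\to V$, and $\xi_V$ is null.

Conversely, if $\xi_V$ is null, the sequence for $D\smsh_HV$ splits. We obtain an $H$-linear map of diagrams $H\smsh_\PP V\to\Sigma^{m-1}\overline V$ which is an isomorphism on $\pi_{m-1}$. Let $Y$ be the fiber of its $\PP$-linear adjoint $\rho\colon V\to\Sigma^{m-1}\overline V$. At any object of the diagram we have $V\simeq H^r$, and $\rho$ is null on $\PP^r$. So $\rho$ factors through a map $\Sigma^{m-1}H\F_p^r\to\Sigma^{m-1}\overline V$. By the condition on the adjoint of $\rho$, this map is onto on $\pi_{m-1}$, and is therefore an equivalence. Thus $Y$ is objectwise equivalent to $\PP^r$, and it lifts $V$.
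\end{proof}

By construction, $\xi$ commutes with restriction of diagrams. If it vanishes on a diagram, it also vanishes on all suspensions and retracts of that diagram. For a lattice $V$ over a finite group, $\xi_V$ and $k(V)$ lie in the same cohomology group and vanish together. The same is then true after inflation to a profinite group, since a class dies there exactly when it dies on some finite quotient.

Our source of nonzero obstructions is algebraic $K$-theory. The first half of the next proof is an argument of Waldhausen's \cite{Wald}.

\begin{prop}\label{prop:sphere}
There is a compact polyhedron $X\subset\R^{2p}$ carrying a local system $L$ of finitely generated free $\Z_p$-modules with $\xi_L\neq0$.
\end{prop}

\begin{proof}
We first show that $K_m(\PP)\to K_m(\Z_p)$ is not onto. The fiber of $B\Gl(\PP)\to B\Gl(\Z_p)$ is $K(M_\infty(\F_p),m-1)$, where $M_\infty$ denotes finite matrices. So the first relative homology group of this map is in degree $m$. It is the group of coinvariants of $M_\infty(\F_p)$ under conjugation, which the trace identifies with $\F_p$. After the plus construction we have a map of $H$-spaces which is an isomorphism on $\pi_1$. The relative Hurewicz theorem then gives an exact sequence
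\[
K_m(\PP)\longrightarrow K_m(\Z_p)\longrightarrow\F_p\xrightarrow{\ \partial\ }K_{m-1}(\PP),
\]
where $\partial$ sends a generator to the image of $\alpha_1\in\pi_{m-1}B\Gl_1(\PP)$.

Let $\mathbf{S}$ be the uncompleted sphere spectrum. By \cite[\S3]{Wald}, the composite
\[
BO\xrightarrow{\ J\ }B\Gl_1(\mathbf{S})\longrightarrow\Omega^\infty K(\mathbf{S})
\]
factors up to homotopy through $\Omega^\infty\mathbf{S}$. The class $\alpha_1$ lies in the image of $J$, and $\pi_{2p-2}\mathbf{S}$ is finite of order prime to $p$. Hence $\partial=0$, and there is a class $\lambda\in K_m(\Z_p)$ which does not lift to $K_m(\PP)$.

Since $m\geq5$, a theorem of Hausmann and Vogel \cite[\S4]{HV} represents $\lambda$ by a homology sphere. That is, there are a closed PL homology $m$-sphere $X$ and a map $X\to B\Gl(\Z_p)$ whose plus construction $S^m\simeq X^+\to B\Gl(\Z_p)^+$ is $\lambda$. This map factors through some $B\Gl_r(\Z_p)$, and so defines a local system $L$. If $\xi_L=0$, Lemma \ref{lem:xi} lifts the map to $B\Gl_r(\PP)$, and the plus construction then lifts $\lambda$. Hence $\xi_L\neq0$.

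Finally, $X$ bounds a compact contractible PL manifold, by Kervaire \cite{Kervaire}. The double of this manifold is a homotopy sphere of dimension $2p\geq6$, hence a PL sphere. Removing a point embeds $X$ in $\R^{2p}$.
\end{proof}

Next we turn this local system into a family of commuting matrices. The link is the correspondence between diagrams on the poset $\Z^d$ and multigraded modules, as used in multiparameter persistence \cite{CZ}.

\begin{prop}\label{prop:abelian}
For each $d\geq2p+1$, there is a finitely generated free $\Z_p$-module $L'$ with a unipotent action of the group $\Z^d$ such that $\xi_{L'}\neq0$.
\end{prop}

\begin{proof}
Embed $X$ linearly in the hyperplane $\sum a_i=0$ of $\R^d$. Give $\R^d$ the supremum norm and the product order. After rescaling, we may assume that $X$ is a retract of its closed $(4d+1)$-neighborhood $\Omega$. Let $J_0$ be the set of points of $\Z^d$ at distance at most $1$ from $X$, and let
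\[
J=\{\,a\in\Z^d\mid a'\leq a\leq a''\text{ for some }a',a''\in J_0\,\}.
\]
This poset is finite and convex: a point of $\Z^d$ lying between two points of $J$ is in $J$.

We claim that $X$ is a retract of the nerve $|J|$. Every $a\in J$ satisfies $|\sum a_i|\leq d$, so comparable points of $J$ are at distance at most $2d$. Thus $J$ lies within $2d+1$ of $X$, and the map $|J|\to\R^d$ which is affine on simplices lands in $\Omega$. Let $\rho\colon|J|\to\Omega\to X$ be its composite with the retraction. On the other hand, each closed unit cube of the grid which meets $X$ has its vertices in $J_0$. The simplices in the standard triangulation of a cube are chains, so the union of these cubes is a subcomplex of $|J|$. This gives an inclusion $X\to|J|$ which is a section of $\rho$.

Regard $\rho^*L$ as a functor $M$ on $J$. Local systems on $|J|$ with values in $\mathcal{D}$ form a full subcategory of the $J$-diagrams in $\mathcal{D}$, so $\xi_M\neq0$. Extend $M$ by zero to the poset $\Z^d$. This is a functor because $J$ is convex, and we still have $\xi_M\neq0$.

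Put $L'=\bigoplus_aM_a$. The structure maps of $M$ in the $d$ coordinate directions define commuting nilpotent endomorphisms $x_1,\dots,x_d$ of $L'$. So $L'$ is a diagram on the one-object category $B\N^d$. Pull it back along the functor from the poset $\Z^d$ to $B\N^d$ which sends $a\leq a'$ to $a'-a$. The inclusions $M_a\to L'$ and the projections $L'\to M_a$ exhibit $M$ as a retract of this pullback. Hence $\xi_{L'}\neq0$ over $B\N^d$.

Now let the $i$th generator $\gamma_i$ of the group $\Z^d$ act on $L'$ by $1+x_i$. Since $\mathbf{S}[\N]$ is the free associative ring spectrum on one generator, there is a ring map $\mathbf{S}[\N]\to\mathbf{S}[\Z]$ sending that generator to $\gamma-1$. The smash product of $d$ copies is a ring map $\mathbf{S}[\N^d]\to\mathbf{S}[\Z^d]$. Restriction of scalars along it carries $B\Z^d$-diagrams in $\mathcal{D}$ to $B\N^d$-diagrams. It is natural for exact functors of $\mathcal{D}$ and for transformations between them, so it commutes with $\xi$. It carries the representation $L'$ to the diagram above, so $\xi_{L'}\neq0$ over $\Z^d$ as well.
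\end{proof}

\begin{lem}\label{lem:finite}
For each $d\geq2p+1$, there are an integer $k\geq 1$ and a $(\Z/p^k)^d$-lattice $V$ such that $\xi_V$ remains nonzero on $\Z^d$.
\end{lem}

\begin{proof}
Write $\Gamma=\Z^d$ and $N=L'/p$. As the action is unipotent, $\Gamma'=p^{k-1}\Gamma$ acts trivially on $N$ for some $k$. Let $L_0$ be $L'$ with the trivial action, and define $V$ by the exact sequence
\[
0\longrightarrow V\longrightarrow P=\Z_p[\Gamma/p\Gamma']\otimes L_0\longrightarrow N\longrightarrow0,
\]
where the surjection sends $\gamma\otimes\ell$ to the class of $\gamma\ell$.

Suppose $\xi_V=0$ over $\Gamma$. By naturality of $\xi$ for the map $L'\to N\to\Sigma V$, the composite
\[
L'\xrightarrow{\ \xi_{L'}\ }\Sigma^m\overline{L'}\longrightarrow\Sigma^m\overline N\longrightarrow\Sigma^{m+1}\overline V
\]
is null. So the map $L'\to\Sigma^m\overline N$ lifts to $\Sigma^m\overline P$. The composite of $\overline{L'}\to\overline N$ with the truncation $\overline N\to N$ is the identity of $N$. It follows that $\xi_{L'}$ lies in the image of
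\[
H^m(\Gamma,\Hom(L',P/p))\longrightarrow H^m(\Gamma,\Hom(L',N)).
\]
The map $P/p\to N$ factors through $\F_p[\Gamma/\Gamma']\otimes L_0$. By Shapiro's lemma, the displayed map therefore factors through the transfer $H^m(p\Gamma',B)\to H^m(\Gamma',B)$, where $B=\Hom(N,L_0/p)$ has trivial $\Gamma'$-action. This transfer is Poincar\'e dual to $H_{d-m}(p\Gamma',B)\to H_{d-m}(\Gamma',B)$, which is zero because $d>m$. This contradicts $\xi_{L'}\neq0$.
\end{proof}

The last step uses that small open subgroups of an analytic group are very nearly abelian.

\begin{lem}\label{lem:uniform}
Let $Q=(\Z/p^k)^d$, let $B$ be a finite $\F_p[Q]$-module, and let $\theta\in H^m(Q,B)$ be a class which remains nonzero on $\Z^d$. Every compact $p$-adic analytic group of dimension $d$ has an open subgroup $U$ with a continuous surjection $U\to Q$ such that $\theta$ remains nonzero on $U$.
\end{lem}

\begin{proof}
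We use the structure theory of uniform groups \cite{DDMS}. Choose an open uniform subgroup $G$, and put $U=G^{p^a}$ with $a=k+m+2$. Then $U$ is uniform and $[U,U]\subseteq U^{p^a}$, so $U/U^{p^a}\cong(\Z/p^a)^d$. Use this to identify $Q$ with $U/U'$, where $U'=U^{p^k}$. For $1\leq j\leq m+2$, put
\[
A_j=U'/U^{p^{k+j}}\cong(\Z/p^j)^d.
\]

By Lazard's theorem \cite[Thm.~5.1.5]{SW}, $H^*(U',\F_p)$ is the exterior algebra on $H^1(U',\F_p)$. On the other hand,
\[
H^*(A_j,\F_p)=\Lambda\big(H^1(U',\F_p)\big)\otimes\F_p[y_1,\dots,y_d],
\]
and for $j\leq m+1$ the classes $y_i$ inflate to zero on $A_{j+1}$. So inflation from $A_j$ to $U'$ is onto, and for $j\leq m+1$ its kernel already dies on $A_{j+1}$.

Let $F_j$ be the fiber of $R\Gamma(A_j,B)\to R\Gamma(U',B)$ in the derived category of $\F_p[Q]$. Since $U'$ acts trivially on $B$, the cohomology of $F_j$ is the kernel of inflation tensored with $B$. Hence each map $F_j\to F_{j+1}$ is zero on cohomology groups, and so raises the hypercohomology filtration on $H^m(Q,-)$. This filtration has $m+1$ steps. Therefore $H^m(Q,F_1)\to H^m(Q,F_{m+2})$ is zero.

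Now consider the exact sequences
\[
H^m(Q,F_j)\longrightarrow H^m(U/U^{p^{k+j}},B)\longrightarrow H^m(U,B).
\]
If $\theta$ died on $U$, its inflation to $U/U^{p^{k+1}}$ would come from $H^m(Q,F_1)$. It would then die on $U/U^{p^a}\cong(\Z/p^a)^d$, and hence on $\Z^d$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:generic}
If $p$ is odd and $n^2\geq2p+2$, there is a lattice $V'$ for a finite quotient of $\G$ such that $\E_*\tw{V'}$ is not realizable.
\end{prop}

\begin{proof}
Let $d=n^2-1\geq2p+1$, and take $V$ from Lemma \ref{lem:finite}. Apply Lemma \ref{lem:uniform} to the class $\xi_V$ and to the group $U_0$ of Proposition \ref{prop:center}. This makes $V$ a lattice for an open subgroup $U\subseteq U_0$, acting through a finite quotient, with $\xi_V\neq0$ on $U$. Let $V'$ be the lattice induced from $U$ to $\PG$. The action on $V'$ again factors through a finite quotient. Since $V$ is a summand of $V'$ over $U$, the class $\xi_{V'}$ is nonzero on $U$, and hence so is $k(V')$. Now apply Proposition \ref{prop:center}.
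\end{proof}

\section{The range of realizability}

We can now assemble the main result.

\begin{thm}\label{thm:range}
The following are equivalent.
\begin{enumerate}
\item Every Morava module which is finitely generated and free over $\E_*$ is realizable.
\item $\E_*\tw{V}$ is realizable for every $\G$-lattice $V$.
\item $\E_*\tw{V}$ is realizable for every lattice $V$ on which $\G$ acts through a finite quotient.
\item $n^2<2p$ and $(n,p)\neq(2,3)$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

Suppose (4) fails. If $p=2$ or $(n,p)=(2,3)$, then (3) fails by Proposition \ref{prop:torsion}. Otherwise $p$ is odd and $n^2\geq2p$. The integers $2p$ and $2p+1$ are congruent to $2$ and $3$ modulo $4$, so neither is a square. Hence $n^2\geq2p+2$, and (3) fails by Proposition \ref{prop:generic}.

Suppose (4) holds, and let $M_*$ be a finitely generated free Morava module. It is the sum of its even and odd parts, so after a suspension we may assume $M_*=\E_*\otimes_{\E_0}M_0$. If $p=2$, then $n=1$, $\E_0=\Z_2$, and $\G=\Z_2^\times$. Thus $M_*=\E_*\tw{M_0}$, and Theorem \ref{thm:twists} applies.

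If $p$ is odd, the central subgroup $\F_p^\times\subset\Z_p^\times$ acts $\E_0$-linearly on $M_0$. Its eigenspaces are free $\E_0$-modules preserved by $\G$, so we may assume that it acts through a single character. It then acts trivially on $\End_{\E_0}(M_0)$. Since $a\in\F_p^\times$ acts on $\E_{2i}$ by $a^{-i}$, the group
\[
H^{j+2}\big(\G,\End_{\E_0}(M_0)\otimes_{\E_0}\E_j\big)
\]
vanishes unless $2p-2$ divides $j$. If $j$ is a positive multiple of $2p-2$, then $j+2\geq2p>n^2$, and the group vanishes by Remark \ref{rem:cd}. Here we may pass from finite to profinite coefficients, because the cohomology of $\G$ with finite coefficients is finite in each degree. By Lemma \ref{lem:obstruction}(1), $M_0$ lifts to a bundle over $\E^\bullet$. Proposition \ref{prop:descent} then realizes $M_*$.
\end{proof}

\begin{rem}
The count of dimensions in Section \ref{sec:sphere} leaves nothing to spare. For example, $n^2=2p+2$ when $(n,p)$ is $(4,7)$ or $(6,17)$. This is why we need a polyhedron of codimension one in Proposition \ref{prop:sphere}.
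\end{rem}

\begin{rem}
A Tate twist for $V$ realizes $\E_*\tw{V}$, by the second half of the proof of Theorem \ref{thm:twists}. So if $n^2\neq2p-1$, the four conditions are also equivalent to the existence of a Tate twist for every $\G$-lattice. Away from that case, they describe exactly when the construction of \cite{BBGS} extends to all representations.
\end{rem}

\end{document}
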